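\documentclass{amsart}
\usepackage{amsmath,amssymb}
\def\R{\mathbb R}\def\T{\mathbb T}\def\eps{\varepsilon}
\def\cN{\mathcal N}\def\cA{\mathcal A}\def\cF{\mathcal F}\def\cE{\mathcal E}\def\cL{\mathcal L}
\def\sgn{\operatorname{sgn}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Half-space solutions of every frequency]{Half-space solutions of every frequency in the three-dimensional thin obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in $\R^3$, for every $k$, the half-space solutions of frequency $2k-\frac12$ are isolated among homogeneous solutions of the thin obstacle problem with that frequency. This was known only for $k\le2$. A solution converges to such a blow-up profile at a power rate if the profile is positive on an open half-plane, and at the rate $\exp(-c\sqrt{|\log r|})$ in general. An example shows that the latter rate is optimal.
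\end{abstract}
\maketitle

\section{Introduction}
A solution of the \emph{thin obstacle problem} in $B_1\subset\R^n$ is a continuous function $u$, even in $x_n$, such that
\begin{equation}\label{TOP}
\begin{cases}
u\ge0&\text{on }B_1\cap\{x_n=0\},\\
\Delta u\le0&\text{in }B_1,\\
\Delta u=0&\text{outside the contact set }\{u=0,\ x_n=0\}.
\end{cases}
\end{equation}
We refer to \cite{PSU} for background. Solutions are $C^{1,1/2}$ on each side of $\{x_n=0\}$ \cite{AC}. At a contact point, the normalized rescalings of $u$ converge along subsequences to homogeneous solutions, called \emph{blow-up profiles} or \emph{cones}. Their common degree is the \emph{frequency} of the point \cite{ACS}. One would like to know which cones exist, and how fast the rescalings approach them.

\subsection{Frequencies and cones}
In the plane, the frequencies are the positive integers and the numbers $2k-\frac12$. In all dimensions, the cones are classified at frequency $\frac32$ by Athanasopoulos--Caffarelli--Salsa \cite{ACS}, at even frequencies by Garofalo--Petrosyan \cite{GP}, and at odd frequencies by Figalli--Ros-Oton--Serra \cite{FRS}. Franceschini--Savin \cite{FSa} excluded frequencies in $(2j,2j+1)$ and constructed cones in $\R^3$ whose frequencies do not occur in the plane.

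At the remaining planar frequencies there is no classification. From now on
\[
n=3,\qquad \lambda=2k-\tfrac12,\qquad u_\nu:=\operatorname{Re}(x_2+i|x_3|)^\nu .
\]
A nonzero $\lambda$-homogeneous solution is a \emph{half-space solution} if $\Delta u$ is supported in a half-plane of $\{x_3=0\}$. We denote the set of these by $\cF_k$. It contains $u_\lambda$ and is described explicitly in Lemma \ref{HS}.

Savin--Yu \cite{SY1} proved that $\cF_2$ is isolated among $\frac72$-homogeneous solutions, and raised the question for higher frequencies. Lyu--Ye \cite{LY} extended to all $k$ the auxiliary planar problem used in that proof, leaving the three-dimensional question open.

\subsection{Convergence to the blow-up profile}
Rates of convergence are known at frequency $\frac32$ \cite{ACS} and at integer frequencies \cite{CSV,SY2}. Franceschini--Serra \cite{FSe} obtained a higher-order expansion outside an exceptional set of codimension three. At every point with a blow-up in $\cF_2$, Savin--Yu \cite{SY1} proved uniqueness of the blow-up. For the profile $u_{7/2}$ their rate is $|\log r|^{-c}$.

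\subsection{Main results}
Our first theorem answers the question of Savin and Yu.

\begin{thm}\label{Isolation}
For every $k\ge1$ there is $\delta_k>0$ with the following property. If $u$ is a $\lambda$-homogeneous solution in $\R^3$ and
\[
\|u-p\|_{L^\infty(B_1)}\le\delta_k\|p\|_{L^\infty(B_1)}\quad\text{for some }p\in\cF_k,
\]
then $u\in\cF_k$.
\end{thm}

The method also gives a classification with no closeness assumption.

\begin{thm}\label{Sector}
Let $u\ne0$ be a $\lambda$-homogeneous solution in $\R^3$. If $\Delta u$ is supported in a sector of $\{x_3=0\}$ of opening $\pi+\frac1k$, then $u\in\cF_k$.
\end{thm}

For general solutions we have the following rates.

\begin{thm}\label{Rate}
Let $u$ solve \eqref{TOP} in $B_1\subset\R^3$, and suppose that one blow-up profile at $0$ belongs to $\cF_k$. Then there are $p\in\cF_k$ and $c,C>0$ such that
\[
|u-p|\le Cr^\lambda e^{-c\sqrt{|\log r|}}\quad\text{in $B_r$ for all small $r$.}
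\]
If $p$ is positive on an open half-plane of $\{x_3=0\}$, as is the case for $u_\lambda$, then
\[
|u-p|\le Cr^{\lambda+c}\quad\text{in $B_r$ for all small $r$.}
\]
\end{thm}

In particular, the logarithmic rate at $u_{7/2}$ improves to a power. The first rate in Theorem \ref{Rate} is attained by a solution whose profile is
\[
p_*:=u_{7/2}+(5x_1^2-x_2^2-x_3^2)\,u_{3/2}\in\cF_2 .
\]

\begin{thm}\label{Sharp}
There are a solution $u$ in $B_1\subset\R^3$ and constants $a,C>0$ such that $r^{-7/2}u(r\,\cdot)\to ap_*$ as $r\to0$, while
\[
\sup_{B_r}|u-ap_*|\ge r^{7/2}e^{-C\sqrt{|\log r|}}\quad\text{for all small }r.
\]
\end{thm}

\begin{rem}
Theorem 1.2 of \cite{SY1}, in its arXiv version of September 2021, asserts a power rate for every profile in $\cF_2$ other than $u_{7/2}$. Theorem \ref{Sharp} shows that this fails for $p_*$. A factor $|\log\eps|$ is dropped in the last line of the proof of Lemma 4.4 there.
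\end{rem}

\begin{rem}
We do not prove that every cone of frequency $\lambda$ is a half-space solution, even for $k=2$. Our arguments do not extend to $n\ge4$.
\end{rem}

We work on the equator $\T$ of the unit sphere. Let $L$ be the Dirichlet-to-Neumann map for $\lambda$-homogeneous harmonic functions in $\{x_3>0\}$, and let $Q(f)=\int_\T fLf$. Cones correspond to functions with $f\ge0$, $Lf\ge0$ and $fLf=0$. The traces of half-space solutions lie in explicit $2k$-dimensional spaces $\cN_\omega$, one for each direction $\omega$; see \eqref{Nomega}. Theorems \ref{Isolation} and \ref{Rate} follow from one estimate.

\begin{lem}\label{Main}
Let $f_0$ be the trace on $\T$ of a half-space solution, and let $M>0$. There are $\delta,C>0$ such that the following holds. Let $f,g\ge0$ be continuous, with $fg=0$ and
\[
\|f\|_{C^{1,1/2}}\le M,\qquad \|f-f_0\|_{L^\infty}+\|g-Lf_0\|_{L^\infty}\le\delta,\qquad \eps:=\|Lf-g\|_{L^2}\le\delta .
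\]
If $Q(f)\ge0$, then there are $\omega$ and $q\in\cN_\omega$ such that
\[
Q(f)+\|f-q\|_{H^{1/2}}^2\le C\eps^2|\log\eps| .
\]
The right-hand side is zero when $\eps=0$. If $f_0>0$ on an open half circle, the logarithm can be omitted.
\end{lem}

There are two difficulties. The profile may vanish to high order at the edge of its half-plane. Moreover, $f_0$ and $Lf_0$ may have any number of zeros away from the edge, where new pieces of free boundary can form.

As in \cite{SY1}, we replace the profile near the edge by a better one. Here the replacement is explicit. After a Radon transform and a stereographic projection, $Q$ becomes the energy of the $2k$-th derivative on the line, and an element of $\cN_\omega$ is encoded by $\pm P$ for a polynomial $P$. Replacing $\pm P$ by $|P|$ near the edge costs no energy and makes the profile nonnegative there.

For the second difficulty we compare two costs. A new piece of contact set carrying mass $\mu$ has energy at most $C\mu^2|\log\mu|$. A linear identity forces it to be balanced by new pieces of the positivity set with comparable mass, and these have a larger energy by a power of $\mu$.

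The transformed form is that of the conformally covariant operator of order $4k$ on the circle. Lemma \ref{Pos} is an instance of its positivity on functions vanishing to high order at a point, which was used by Hang \cite{H} and Frank--K\"onig--Tang \cite{FKT}. Testing against half-space solutions is an idea from \cite{SY1}. The passage from Lemma \ref{Main} to a rate follows the scheme of Simon \cite{Sim}.

Section 2 contains preliminaries. We construct the replacement in Section 3 and prove Lemma \ref{Main} in Section 4. Theorems \ref{Isolation}--\ref{Rate} are proved in Section 5, and Theorem \ref{Sharp} in Section 6. A lemma on polynomials is deferred to the Appendix.

\section{Preliminaries}
We write $S_+$ for the upper unit hemisphere, and $X\simeq Y$ if $cY\le X\le CY$. We set $y_\pm=\max\{\pm y,0\}$, and powers of $y_\pm$ are zero where $y_\pm=0$. The symbol $\partial_3$ denotes the derivative from $\{x_3>0\}$.

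If $u$ and $p$ are solutions, then $|u-p|$ is subharmonic. Suppose that $p$ is bounded and $\|u-p\|_{L^2(\partial B_1)}\le\sigma\le1$. By the $C^{1,1/2}$ estimate and interpolation, for $\rho<1$,
\begin{equation}\label{Interp}
|u-p|\le C_\rho\sigma,\qquad|\nabla u-\nabla p|\le C_\rho\sigma^{1/3}\qquad\text{in }B_\rho\cap\{x_3\ge0\}.
\end{equation}

\subsection{The Weiss formula}
Let $\cL=\Delta_{\mathbb S^2}+\lambda(\lambda+1)$ and $\cE(v)=\int_{S_+}|\nabla v|^2-\lambda(\lambda+1)v^2$. For a solution $u$, the functions $v(t)=e^{\lambda t}u(e^{-t}\cdot)|_{S_+}$ satisfy
\begin{equation}\label{Cyl}
\ddot v-(2\lambda+1)\dot v+\cL v=0 .
\end{equation}
The Weiss energy of $u$ in the half ball of radius $e^{-t}$ is $W(t)=-\int_{S_+}v\dot v$. We have
\begin{equation}\label{Weiss}
W'=-2\int_{S_+}\dot v^2,\qquad (2\lambda+1)W=\cE(v)-\int_{S_+}\dot v^2 .
\end{equation}
The first identity is the monotonicity formula of \cite{GP}. The second follows from it on multiplying \eqref{Cyl} by $v$. If $0$ has frequency at least $\lambda$, then $W\ge0$ by Almgren's formula.

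\subsection{The problem on the equator and half-space cones}
Parametrize $\T$ by $x=(\sin\theta,\cos\theta,0)$, and write $\|\cdot\|$ for the norm of $H^{1/2}(\T)$. Since $\lambda$ is not an integer, each $f\in H^{1/2}(\T)$ has a unique extension $\tilde f\in H^1(S_+)$ with $\cL\tilde f=0$. Define
\[
Lf=-\partial_3\tilde f,\qquad Q(f,h)=\int_\T hLf,\qquad Q(f)=Q(f,f)=\cE(\tilde f).
\]
The form $Q$ is symmetric. The traces of the rotations of $u_\lambda$ satisfy
\begin{equation}\label{K}
K_\omega(\theta):=\cos_+^\lambda(\theta-\omega),\qquad LK_\omega=\lambda\cos_-^{\lambda-1}(\theta-\omega).
\end{equation}

\begin{lem}\label{Mult}
The operator $L$ is an isomorphism from $H^{s+1}(\T)$ to $H^s(\T)$ for every $s$. Its Fourier multipliers $\sigma_m$ are negative for $m=\pm1,\pm3,\dots,\pm(2k-1)$ and positive otherwise. Moreover, the $H^{2k}(\T)$ norm of $\omega\mapsto Q(f,K_\omega)$ is at most $C\|f\|$.
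\end{lem}

\begin{proof}
Recall the classical integral
\[
c_m(\nu):=\int_\T\cos_+^\nu\theta\,\cos m\theta\,d\theta=\frac{2^{-\nu}\pi\,\Gamma(\nu+1)}{\Gamma(1+\frac{\nu+m}2)\,\Gamma(1+\frac{\nu-m}2)}.
\]
For $\nu\in\{\lambda,\lambda-1\}$ we have $|c_m(\nu)|\simeq(1+|m|)^{-\nu-1}$, and $c_m(\nu)>0$ if $|m|\le2k$. By \eqref{K}, $\sigma_mc_m(\lambda)=(-1)^m\lambda c_m(\lambda-1)$. This gives the mapping properties, and the sign of $\sigma_m$ for $|m|\le2k$. For $|m|>2k$, a function with angular mode $m$ satisfies $\int_{S_+}|\nabla v|^2\ge|m|(|m|+1)\int_{S_+}v^2$, so $\sigma_m>0$.
\end{proof}

Let $H_\omega=\{|\theta-\omega|<\pi/2\}$ and
\begin{equation}\label{Nomega}
\cN_\omega:=\operatorname{span}\{\partial_\omega^jK_\omega:0\le j\le2k-1\}\subset H^{1/2}(\T).
\end{equation}
This space has dimension $2k$. By \eqref{K}, each $q\in\cN_\omega$ has the form
\begin{equation}\label{Form}
q=\cos_+^{1/2}(\theta-\omega)\,F(\theta),\qquad Lq=\cos_-^{-1/2}(\theta-\omega)\,G(\theta),
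\end{equation}
where $F$ and $G$ are trigonometric polynomials of degree at most $2k-1$. Each of $F$ and $G$ determines $q$. Since the supports in \eqref{Form} do not overlap, $Q$ vanishes on $\cN_\omega\times\cN_\omega$. We write $\cN_\omega^\perp$ for the orthogonal space with respect to $Q$.

\begin{lem}\label{Pos}
If $w\in\cN_\omega^\perp$, then $Q(w)\ge0$, with equality only for $w\in\cN_\omega$. If in addition $w$ vanishes on a given arc $J\subset H_\omega$, then $Q(w)\ge c_J\|w\|^2$.
\end{lem}

\begin{proof}
By Lemma \ref{Mult}, a subspace on which $Q\le0$ has dimension at most $2k$. If $w\in\cN_\omega^\perp$ and $Q(w)\le0$, then $\cN_\omega+\R w$ is such a subspace, so $w\in\cN_\omega$.

Suppose the second claim fails along a sequence with $\|w_j\|=1$ and $Q(w_j)\to0$. The form $Q$ is the square of an equivalent norm minus a form of finite rank. Hence any weak limit $w$ is nonzero and satisfies $Q(w)\le0$. Then $w\in\cN_\omega$, and $w=0$ on $J$ contradicts \eqref{Form}.
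\end{proof}

\begin{lem}\label{HS}
The traces of half-space solutions are the nonzero $f\in\bigcup_\omega\cN_\omega$ with $f\ge0$ and $Lf\ge0$. In particular, the set $\{p\in\cF_k:\|p\|_{L^\infty(B_1)}=1\}$ is compact.
\end{lem}

\begin{proof}
Let $f$ be the trace of a cone with $Lf=0$ on $H_\omega$. Then $\int fLK_\omega=\int K_\omega Lf=0$, so $f=0$ outside $H_\omega$. Thus $f\in\cN_\omega^\perp$ and $Q(f)=0$, and Lemma \ref{Pos} gives $f\in\cN_\omega$. The converse follows from \eqref{Form}.
\end{proof}

\subsection{Almost homogeneous slices}
For a solution $u$, let $f(t)=v(t)|_\T$ and $g(t)=-\partial_3v(t)|_\T$. These functions are nonnegative, and their product is zero.

\begin{lem}\label{Slice}
Let $D=W(t)-W(t+3)$. There is $t'\in(t+1,t+2)$ such that $f=f(t')$ and $g=g(t')$ satisfy
\[
\|Lf-g\|_{L^2}^2\le CD,\qquad(2\lambda+1)W(t')\le Q(f)+CD .
\]
\end{lem}

\begin{proof}
The function $x\cdot\nabla u-\lambda u$ is continuous, vanishes on the contact set, and is harmonic elsewhere. Its positive and negative parts are therefore subharmonic. Caccioppoli's inequality and \eqref{Weiss} give $\int_{t+1}^{t+2}\int_{S_+}\ddot v^2\le CD$. By \eqref{Cyl}, we can choose $t'$ with $\|\cL v(t')\|_{L^2}^2\le CD$.

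The function $h=v(t')-\tilde f$ vanishes on $\T$, so $\|h\|_{H^2(S_+)}^2\le CD$. Now use $Lf-g=\partial_3h$, the identity $\cE(v(t'))=Q(f)+\cE(h)$, and \eqref{Weiss}.
\end{proof}

\section{The replacement near the edge}

\subsection{A stereographic transform}
The construction rests on the following identity.

\begin{lem}\label{Kernel}
There is $c>0$ such that $Q(K_\omega,K_{\omega'})=c\,|\sin\frac{\omega-\omega'}2|^{4k-1}$.
\end{lem}

\begin{proof}
We may assume $\beta=\omega'-\omega\in[0,\pi]$. By \eqref{K},
\[
Q(K_\omega,K_{\omega'})=\lambda\int_0^\beta\sin^\lambda x\,\sin^{\lambda-1}(\beta-x)\,dx .
\]
Symmetrize under $x\mapsto\beta-x$ and put $y=x-\frac\beta2$. The integral becomes
\[
\sin\tfrac\beta2\int_{-\beta/2}^{\beta/2}\cos y\,\big(\sin^2\tfrac\beta2-\sin^2y\big)^{\lambda-1}dy=\sin^{2\lambda}\tfrac\beta2\int_{-1}^1(1-\tau^2)^{\lambda-1}d\tau .\qedhere
\]
\end{proof}

For $s\in\R$, let $\omega(s)=2\arctan s$ and
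\[
\ell_s(\theta)=(1-s^2)\cos\theta+2s\sin\theta,\qquad\kappa_s=c_0(\ell_s)_+^\lambda=c_0(1+s^2)^\lambda K_{\omega(s)} .
\]
By Lemma \ref{Kernel}, we can choose $c_0>0$ so that
\begin{equation}\label{Fund}
Q(\kappa_s,\kappa_r)=\frac{|s-r|^{4k-1}}{2\,(4k-1)!}.
\end{equation}
We define
\[
\cA f(s):=\partial_s^{2k}Q(f,\kappa_s),\qquad z(s,\theta):=\partial_s^{2k}\kappa_s(\theta).
\]

Fix $0<\alpha\le\frac1{2k}$. Let $s_0=\tan\frac\alpha2$ and $I=[-s_0,s_0]$, and split $\T$ into four arcs:
\[
\Omega=\{|\theta|<\tfrac\pi2-\alpha\},\qquad E^\pm=\{|\theta\mp\tfrac\pi2|\le\alpha\},\qquad\Omega'=\{\tfrac\pi2+\alpha<|\theta|\le\pi\}.
\]

\begin{lem}\label{z}
The function $z(\cdot,\theta)$ is integrable on $I$, uniformly in $\theta$. For $s,x\in I$,
\[
z\big(s,\tfrac\pi2+\omega(x)\big)\simeq(s-x)_+^{-1/2},\qquad z\big(s,-\tfrac\pi2+\omega(x)\big)\simeq(x-s)_+^{-1/2},
\]
and $z(s,\cdot)=0$ on $\Omega'$. In particular, $z\ge0$ on $I\times E^\pm$.
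\end{lem}

\begin{proof}
With $y=s\cos\theta-\sin\theta$ we have $\ell_s(\theta)\cos\theta=1-y^2$. Rodrigues' formula for the Chebyshev polynomial $T_{2k}$ reads
\[
\partial_y^{2k}|1-y^2|^{2k-1/2}=(4k-1)!!\,T_{2k}(y)\,|1-y^2|^{-1/2}\qquad(|y|\ne1).
\]
Therefore
\[
z(s,\theta)=c_0\,(4k-1)!!\,T_{2k}(y)\,\ell_s(\theta)_+^{-1/2}.
\]
For $s\in I$ and $\theta\in E^\pm$,
\[
|y|\ge\cos\alpha-s_0\sin\alpha=1-4\sin^2\tfrac\alpha2\ge1-\tfrac1{4k^2}>\cos\tfrac\pi{4k}.
\]
The last number is the largest zero of $T_{2k}$, so $T_{2k}(y)\simeq1$ there. The claims now follow from $\ell_s(\theta)=(1+s^2)\cos(\theta-\omega(s))$.
\end{proof}

For a bounded function $\eta$ on $I$, a polynomial $P$ of degree at most $2k-1$, and $r\in I$, define
\[
Z\eta(\theta):=\int_I\eta(s)z(s,\theta)\,ds,\qquad q_{r,P}:=2\sum_{j=0}^{2k-1}(-1)^{j+1}P^{(j)}(r)\,\partial_r^{2k-1-j}\kappa_r .
\]
The map $P\mapsto q_{r,P}$ is an isomorphism onto $\cN_{\omega(r)}$.

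\begin{lem}\label{AZ}
The following hold.
\begin{enumerate}
\item $\|\cA f\|_{L^2(I)}\le C\|f\|$, and $\cA=0$ on $\cN_\pi$. If $Lf\in L^1$, then $\cA f=\int_\T z(\cdot,\theta)Lf(\theta)\,d\theta$.
\item $Q(Z\eta,f)=\int_I\eta\,\cA f$. Moreover, $\|Z\eta\|\le C\|\eta\|_{L^2}$ and $\cA Z\eta=\eta$ on $I$.
\item $\cA q_{r,P}=\sgn(s-r)P$, and $q_{r,P}-q_{r',P}=2Z(P\mathbf 1_{(r,r')})$ for $r<r'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The bound follows from Lemma \ref{Mult}, and the integral formula from Fubini's theorem. By Lemma \ref{Kernel}, $Q(K_\omega,\kappa_s)=c\,|\sin\frac\omega2-s\cos\frac\omega2|^{4k-1}$. Its $j$-th derivative in $\omega$ at $\omega=\pi$ is a polynomial in $s$ of degree at most $j$. Hence $\cA=0$ on $\cN_\pi$.

(2) For smooth $f$, the identity follows from (1). Since $L:H^{1/2}\to H^{-1/2}$ is an isomorphism, the bound follows by duality, and the identity extends to all $f$. By \eqref{Fund},
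\begin{equation}\label{Akappa}
\cA\kappa_r(s)=\frac{|s-r|^{2k-1}}{2\,(2k-1)!},
\end{equation}
which is a fundamental solution of $\partial^{2k}$. Differentiating $Q(Z\eta,\kappa_r)=\int_I\eta\,\cA\kappa_r$ a total of $2k$ times in $r$ gives $\cA Z\eta=\eta$.

(3) The first identity follows from \eqref{Akappa} and Taylor's formula for $P$ at $r$. For fixed $\theta$, the function $r\mapsto q_{r,P}(\theta)$ is absolutely continuous, and its derivative telescopes to $-2P(r)z(r,\theta)$.
\end{proof}

\subsection{The replacement and its energy}
By Lemma \ref{Pos}, $\cN_0\cap\cN_\pi^\perp\subset\cN_0\cap\cN_\pi=\{0\}$. So for each $f\in H^{1/2}$ there is a unique polynomial $P$ of degree at most $2k-1$ with
\begin{equation}\label{Match}
f-q_{0,P}\in\cN_\pi^\perp .
\end{equation}
It depends linearly and continuously on $f$. We define the \emph{replacement}
\begin{equation}\label{Repl}
\bar q:=q_{s_0,P}+2Z(P_+)=q_{-s_0,P}+2Z(P_-).
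\end{equation}
The two expressions agree by Lemma \ref{AZ}(3).

\begin{prop}\label{Replacement}
The replacement has the following properties.
\begin{enumerate}
\item $Q(\bar q)=0$ and $f-\bar q\in\cN_\pi^\perp$.
\item $\bar q=2Z(P_-)$ on $E^+$, $\bar q=2Z(P_+)$ on $E^-$, and $\bar q=0$ on $\Omega'$.
\item $\cA\bar q=|P|$ on $I$, and $\bar q-q_{r,P}=Z\big(|P|-\sgn(s-r)P\big)$ for every $r\in I$.
\end{enumerate}
\end{prop}

\begin{proof}
On $I$ we have $\cA q_{s_0,P}=-P$. By Lemma \ref{AZ},
\[
Q(\bar q)=Q(q_{s_0,P})-4\int_IP_+P+4\int_IP_+^2=0 .
\]
Statement (3) also follows from that lemma. Since $\cA=0$ on $\cN_\pi$, every $Z\eta$ lies in $\cN_\pi^\perp$. Thus \eqref{Match} and (3) give the second half of (1).

Finally, $q_{-s_0,P}$ vanishes on $E^+\cup\Omega'$ and $q_{s_0,P}$ vanishes on $E^-\cup\Omega'$. Together with Lemma \ref{z}, this gives (2).
\end{proof}

Now let $f,g\ge0$ be continuous, with $fg=0$ and $\varrho:=Lf-g\in L^2$. Put
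\[
w=f-\bar q,\qquad A(s)=\int_{E^+}g(\theta)z(s,\theta)\,d\theta,\qquad B(s)=\int_{E^-}g(\theta)z(s,\theta)\,d\theta .
\]
By Lemma \ref{z}, $A$ and $B$ are nonnegative on $I$, and are of the form required in Lemma \ref{Sign}.

\begin{lem}\label{Identity}
We have
\begin{gather}
Q(f)+Q(w)+4\int_I(AP_-+BP_+)=2\int_\T(g\mathbf 1_\Omega+\varrho)\,w,\label{Id1}\\
A+B-|P|=\cA w-\cA L^{-1}(g\mathbf 1_\Omega+\varrho)\quad\text{on }I.\label{Id2}
\end{gather}
\end{lem}

\begin{proof}
Since $fg=0$, we have $Q(f)=\int\varrho f$. Hence
\[
Q(f,\bar q)=\int g\bar q+\int\varrho\bar q=\int g\bar q+Q(f)-\int\varrho w .
\]
Substituting into $Q(w)=Q(f)-2Q(f,\bar q)$ gives $Q(f)+Q(w)+2\int g\bar q=2\int\varrho w$.

On $\Omega$ we have $g\bar q=-gw$. On the other three arcs we use Proposition \ref{Replacement}(2). This proves \eqref{Id1}. For \eqref{Id2}, compare $\cA f=\cA w+|P|$ with $\cA f=\int_\T(g+\varrho)z$.
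\end{proof}

\section{The estimate near a half-space solution}

\begin{proof}[Proof of Lemma \ref{Main}]
After a rotation, Lemma \ref{HS} gives $f_0=q_{0,P_0}$ with $P_0\ne0$. Constants may depend on $f_0$ and $M$.

\medskip
\emph{Step 1: Choice of the arcs.}
Choose $\alpha$ so small that $P_0$ has no zero in $I\setminus\{0\}$. By Lemma \ref{AZ}(3),
\[
f_0=-2Z(P_0\mathbf 1_{(-s_0,0)})\ \text{ on }E^+,\qquad f_0=2Z(P_0\mathbf 1_{(0,s_0)})\ \text{ on }E^-.
\]
Since $f_0\ge0$, Lemma \ref{z} shows that $P_0<0$ on $[-s_0,0)$ and $P_0>0$ on $(0,s_0]$. By \eqref{Form}, we can also fix a closed arc $J\subset\Omega'$ on which $Lf_0>0$.

Let $P$, $\bar q$, $w$, $A$, $B$ and $\varrho$ be as in Section 3. By interpolation, $\|f-f_0\|$ is small when $\delta$ is small, so $P$ is close to $P_0$. We may therefore assume that $P(-s_0)<0<P(s_0)$ and that all zeros of $P$ in $I$ lie in $[-s_0/2,s_0/2]$.

We may also assume that $g>0$ on $J$. Then $f=\bar q=0$ on $J$, and Lemma \ref{Pos} gives
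\begin{equation}\label{Coerc}
Q(w)\ge c\|w\|^2 .
\end{equation}

\medskip
\emph{Step 2: The distance to a half-space profile.}
Let $N=\|g\mathbf 1_\Omega\|_{H^{-1/2}}+\eps$. From \eqref{Id1}, \eqref{Coerc} and $Q(f)\ge0$ we get
\[
Q(f)+\|w\|^2+\int_I(AP_-+BP_+)\le CN^2 .
\]
Then \eqref{Id2} gives $\|A+B-|P|\|_{L^2(I)}\le CN$. By Lemma \ref{Sign}, there is a zero $r\in I$ of $P$ with
\[
\big\||P|-\sgn(s-r)P\big\|_{L^2(I)}\le CN .
\]
Put $q=q_{r,P}$, $\omega=\omega(r)$ and $d=\|f-q\|$. Proposition \ref{Replacement}(3) and Lemma \ref{AZ}(2) yield
\begin{equation}\label{dN}
Q(f)+d^2\le CN^2 .
\end{equation}

If $f_0>0$ on $H_0$, then $f>0$ on $\Omega$ for small $\delta$. In that case $N=\eps$, and the proof is complete.

In general, let $\mu=\int_\Omega g$, so that $\mu\le2\pi\delta$. Recall that $\|h\|_{L^m}\le C\sqrt m\,\|h\|$ for $m\ge2$. Since $g$ is bounded,
\[
\int_\Omega g|h|\le C\mu^{1-1/m}\sqrt m\,\|h\| .
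\]
Taking $m=|\log\mu|$, we find
\begin{equation}\label{Nmu}
N\le C\mu\,|\log\mu|^{1/2}+\eps .
\end{equation}

\medskip
\emph{Step 3: The mass on $\Omega$.}
Let $Y=\{f>0\}\setminus H_\omega$. Since $|r|\le s_0/2$, we have $K_\omega\ge c$ on $\Omega$. The identity $\int(g+\varrho)K_\omega=\int fLK_\omega$ and \eqref{K} give
\[
\mu\le C\int_Yf+C\eps .
\]
On $Y$ we have $q=0$, so
\begin{equation}\label{muY}
\mu\le Cd\,|Y|^{1/2}+C\eps .
\end{equation}

We claim that $Y$ is small. Because $P(r)=0$, the term $\partial_r^{2k-1}\kappa_r$ is absent from $q$. Hence $q$ is bounded in $C^{1,1/2}\subset H^{5/4}$, and so is $f$. Interpolation gives $\|f-q\|_{H^1}\le Cd^{1/3}$. On $Y$ we have $g=0$, that is, $Lq=\varrho-L(f-q)$. Therefore
\[
\|Lq\|_{L^2(Y)}\le Cd^{1/3}+\eps .
\]
By \eqref{Form}, $|Lq|\ge|G|$ almost everywhere on $Y$, where $G$ is a trigonometric polynomial of degree at most $2k-1$. Since $P$ is close to $P_0\neq0$, we have $\|G\|_{L^\infty}\ge c$. The Remez inequality gives $\|G\|_{L^2(Y)}\ge c|Y|^{4k}$. Thus $|Y|^{1/2}\le C(d+\eps)^\gamma$ for some $\gamma=\gamma(k)>0$.

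\medskip
\emph{Step 4: Conclusion.}
Combining this with \eqref{dN}, \eqref{Nmu} and \eqref{muY}, we obtain
\[
\mu\le CN^{1+\gamma}+C\eps\le C\big(\mu|\log\mu|^{1/2}\big)^{1+\gamma}+C\eps .
\]
For small $\delta$, the first term on the right is at most $\mu/2$. Hence $\mu\le C\eps$. Then \eqref{Nmu} gives $N^2\le C\eps^2|\log\eps|$, and the lemma follows from \eqref{dN}.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{Isolation}]
By the compactness in Lemma \ref{HS}, it is enough to find a neighborhood for each fixed $p\in\cF_k$. Let $f$ be the trace of $u$ and let $g=Lf$. Then $Q(f)=0$. By \eqref{Interp}, Lemma \ref{Main} applies with $\eps=0$ when $u$ is close to $p$. Hence $f\in\cN_\omega$ for some $\omega$, and $u\in\cF_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sector}]
Take $\alpha=\frac1{2k}$. After a rotation, the trace $f$ of $u$ satisfies $g:=Lf=0$ on $\Omega$. We have $\varrho=0$ and $Q(f)=0$, so \eqref{Id1} reads
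\[
Q(w)+4\int_I(AP_-+BP_+)=0 .
\]
Both terms are nonnegative, so both vanish. Lemma \ref{Pos} gives $w\in\cN_\pi$, and then \eqref{Id2} gives $A+B=|P|$.

By Lemma \ref{Sign} with $\eps=0$ and Proposition \ref{Replacement}(3), we have $\bar q=q_{r,P}$ for some $r\in I$. Consequently $Lw=g-Lq_{r,P}$ vanishes on $\Omega$. Applying \eqref{Form} to $w\in\cN_\pi$, we get $w=0$. Thus $f\in\cN_{\omega(r)}$.
\end{proof}

Theorem \ref{Rate} follows from an $\eps$-regularity statement.

\begin{prop}\label{EpsReg}
Given $p_0\in\cF_k$, there are $\delta_0,c,C>0$ with the following property. Let $u$ be a solution with $|u-p_0|\le\delta_0$ in $B_1$, and let $0$ be a contact point of frequency at least $\lambda$. Then there is $p\in\cF_k$ such that
\[
|u-p|\le Cr^\lambda e^{-c\sqrt{|\log r|}}\quad\text{in $B_r$, for }r\le\tfrac12 .
\]
If $p_0$ is positive on an open half-plane of $\{x_3=0\}$, the bound improves to $Cr^{\lambda+c}$.
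\end{prop}

\begin{proof}
Let $t_j=1+3j$, $W_j=W(t_j)\ge0$ and $D_j=W_j-W_{j+1}$. By \eqref{Interp}, $W_0\to0$ as $\delta_0\to0$.

Fix a small $\delta_1>0$, and suppose that
\begin{equation}\label{Close}
\|v(t_j)-p_0\|_{L^2(S_+)}\le\delta_1 .
\end{equation}
Let $f,g$ be given by Lemma \ref{Slice} with $t=t_j$. If $Q(f)\ge0$, then \eqref{Interp} allows us to apply Lemma \ref{Main} with $\eps^2\le CD_j$. Whatever the sign of $Q(f)$, we conclude that $W_{j+1}\le CD_j|\log D_j|$. Adding $D_j$ to both sides gives the same bound for $W_j$. Therefore
\[
W_j-W_{j+1}\ge c\,W_j/|\log W_j| ,
\]
and so $|\log W_{j+1}|^2\ge|\log W_j|^2+c$. (If some $W_j$ vanishes, then $v$ is constant from $t_j$ on.) As long as \eqref{Close} holds, we thus have
\[
W_j\le\exp\Big(-\sqrt{|\log W_0|^2+cj}\Big).
\]

By \eqref{Weiss}, $\|v(t)-v(t_j)\|_{L^2}\le CW_j^{1/2}$ for $t\in[t_j,t_{j+1}]$. The sum of these bounds tends to zero with $W_0$. So for small $\delta_0$, induction shows that \eqref{Close} holds for all $j$. Moreover, $v(t)$ has a limit $p$, and $\|v(t)-p\|_{L^2}\le Ce^{-c\sqrt t}$.

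The homogeneous extension of $p$ is a solution close to $p_0$. It belongs to $\cF_k$ by Theorem \ref{Isolation}. The pointwise bound follows from \eqref{Interp}.

If $p_0$ is positive on an open half-plane, the logarithm is absent throughout. Then $W_{j+1}\le(1-c)W_j$, which gives the power rate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rate}]
Let $p_0\in\cF_k$ be a blow-up profile at $0$. Then $0$ has frequency $\lambda$, and a positive multiple of a rescaling of $u$ satisfies the hypotheses of Proposition \ref{EpsReg}. This gives $p$ and the first estimate. For the second, apply the proposition again at a smaller scale, with $p_0=p$.
\end{proof}

\section{A solution with slow convergence}
In this section $k=2$, and all functions are even in $x_1$ and $x_3$. On $\T$ we have
\begin{equation}\label{pstar}
p_*=5\sin^2\theta\,\cos_+^{3/2}\theta,\qquad Lp_*=\big(2\cos^2\theta+\tfrac{15}2\sin^2\theta\big)\cos_-^{1/2}\theta .
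\end{equation}
Thus $p_*\in\cF_2$, and $p_*$ vanishes on the ray $R=\{x_1=x_3=0<x_2\}$. Our solution has a thin contact region along $R$, whose small capacity causes the slow decay.

Let $\mathcal S=\{x_2\le0,\ x_3=0\}$. Call a function \emph{slit-harmonic} if it vanishes on $\mathcal S$ and is harmonic elsewhere. The homogeneous slit-harmonic functions have degrees $\frac12,\frac32,\dots$, and their traces give an orthogonal decomposition of the even functions in $L^2(S_+)$. Those of degree $\frac72$ are spanned by $p_*$ and $u_{7/2}$. See \cite{DS} and \cite[Section 2.2]{SY1}.

Let $T^\tau$ multiply the component of degree $\nu$ by $e^{(7/2-\nu)\tau}$. This is the evolution of $v(t)$ for slit-harmonic functions. Choose $q=u_{7/2}-c\,p_*$ orthogonal to $p_*$, and note that $q=x_2^{7/2}$ on $R$. We decompose
\[
v=a\,p_*-b\,q+v^-+v^+,
\]
where $v^-$ collects the degrees below $\frac72$ and $v^+$ those above. The component $v^-$ lies in a finite-dimensional space $X^-$. In this section $|\cdot|_2$ is the norm of $L^2(S_+)$.

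\begin{proof}[Proof of Theorem \ref{Sharp}]
We choose small parameters in the following order: first $\eta$, then $\eps\ll\eta^2$, then $\beta$. Fix $C_0$ with $p_*>-C_0|x_3|$ on $\partial B_1\setminus\T$. For $\xi\in X^-$ with $|\xi|_2\le\eta$, let $u$ be the solution with boundary values
\[
\max\{p_*-\beta q+\beta\xi,\ -C_0|x_3|\}.
\]
By the comparison principle, $|u-p_*|\le C\beta$, and $u$ depends continuously on $\xi$.

Put $v_0=p_*-\beta q+\beta\xi$ and $v_j=v(j)$ for $j\ge1$, with components $a_j,b_j,v_j^\pm$. Call $j$ \emph{good} if
\[
\tfrac12\le a_j\le2,\qquad0<b_j\le2\beta,\qquad|v_j^\pm|_2\le\eta b_j .
\]
In Steps 1--3 we assume that $0,\dots,j$ are good.

\medskip
\emph{Step 1: Linearization.}
If $\beta$ is small, then
\begin{equation}\label{Lin}
|v(t)-T^{t-j}v_j|_2\le\eps b_j
\end{equation}
for $t\in[j,j+1]$ when $j\ge1$, and for $t=1$ when $j=0$.

Let $j\ge1$. Inductively, \eqref{Lin} gives $b_j\simeq b_{j-1}$ and $|a_j-a_{j-1}|\le Cb_j$. Since $j-1$ is good, \eqref{Interp} shows that the function
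\[
w:=e^{7j/2}u(e^{-j}\cdot)-a_jp_*
\]
satisfies
\begin{equation}\label{wb}
|w|\le Cb_j,\qquad|\nabla w|\le Cb_j^{1/3}\qquad\text{in }B_{4/3}\cap\{x_3\ge0\}.
\end{equation}
By \eqref{pstar} and \eqref{wb}, for small $\beta$ the function $w$ is slit-harmonic outside an arbitrarily thin neighborhood of $R$ and the $x_1$-axis. These two sets have zero capacity. So along any sequence with $\beta\to0$, a subsequence of $w/b_j$ converges to a bounded slit-harmonic function. The convergence is bounded, and locally uniform away from these sets. This proves \eqref{Lin}.

For $j=0$ the argument is the same. The boundary values of $(u-p_*)/\beta$ are bounded, and for small $\beta$ they equal $-q+\xi$ outside any given neighborhood of $\T$. Since $\T$ also has zero capacity, this identifies the limit.

\medskip
\emph{Step 2: The mass near $R$.}
Let $j\ge1$, write $b=b_j$, and set $\mu(t)=\int_{|\theta|<\pi/4}g(t,\theta)\,d\theta$. We claim that
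\begin{equation}\label{Mass}
\int_j^{j+1}\mu(t)\,dt\simeq\frac b{|\log b|}.
\end{equation}
Let $\rho=(x_1^2+x_3^2)^{1/2}$. In a fixed thin tube around $R\cap\{\frac14<|x|<\frac54\}$, the function $p_*$ is harmonic. There $-\Delta w$ is a nonnegative measure on $\{x_3=0\}$ with bounded density. By \eqref{pstar} and \eqref{wb}, it is supported in $\{\rho\le C\sqrt b\}$. Its mass in $\{e^{-1}<|x|<1\}$ is comparable to the left-hand side of \eqref{Mass}.

For the upper bound, test $-\Delta w$ against $\zeta\min\{\log\frac1\rho,\log\frac1{C\sqrt b}\}$. Here $\zeta\ge0$ is a cutoff in the tube, equal to $1$ near $R\cap\{e^{-1}\le|x|\le1\}$. The Laplacian of the test function has bounded total variation, so \eqref{wb} gives the upper bound.

For the lower bound, take instead a cutoff $\zeta\ge0$ in the tube that is supported in $\{e^{-1}<|x|<1\}$ and is not identically zero on $R$. Then
\[
-\Delta\big(\zeta\log\tfrac1\rho\big)=2\pi\zeta\,\mathcal H^1|_R+m,\qquad m\in L^{3/2}.
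\]
The function $h=w+bq$ has $\Delta h=\Delta w$ in the tube, and $h\ge bq\ge cb$ on $R\cap\operatorname{spt}\zeta$. By \eqref{Lin}, \eqref{wb} and the goodness of $j$, its $L^3$ norm on $\operatorname{spt}\zeta$ is at most $C\eta^{2/3}b$. For small $\eta$ we obtain
\[
\int\zeta\log\tfrac1\rho\,(-\Delta w)=2\pi\int_R\zeta h+\int mh\ge cb .
\]
Since the density is bounded, the region $\{\rho<b^2\}$ contributes only $O(b^2|\log b|)$. Elsewhere $\log\frac1\rho\le2|\log b|$. This proves \eqref{Mass}.

\medskip
\emph{Step 3: The evolution of $a$ and $b$.}
Test \eqref{Cyl} against $q$ and against $p_*$:
\[
\ddot b-8\dot b=\Phi:=|q|_2^{-2}\int_\T(gq-fLq),\qquad\ddot a-8\dot a=-|p_*|_2^{-2}\int_\T(gp_*-fLp_*).
\]
Let $t\in[j,j+1]$ with $j\ge1$. By \eqref{pstar} and \eqref{wb}:
\begin{itemize}
\item on $H_0$ we have $g\le Cb_j^{1/3}$, and $g$ is supported where $|\theta|\le Cb_j^{1/2}$ or $\cos\theta\le Cb_j^{2/3}$;
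\item outside $H_0$ we have $f\le Cb_j$, and $f$ is supported where $|\cos\theta|\le Cb_j^{2/3}$.
\end{itemize}
It follows that $\Phi=|q|_2^{-2}(1+O(b_j))\mu+O(b_j^{5/3})$ and $\ddot a-8\dot a=O(b_j^{5/3})$. By \eqref{Mass},
\begin{equation}\label{Force}
\int_j^{j+1}\Phi\simeq\int_j^{j+1}|\Phi|\simeq\frac{b_j}{|\log b_j|}.
\end{equation}

By \eqref{Lin}, both $a$ and $b$ oscillate by $O(\eps b_j)$ on $[j,j+1]$. The two equations then give $|\dot a|+|\dot b|\le C\eps b_j$ on this interval. The same holds on the earlier intervals. Integrating the equations over $[1,j+1]$, we find
\begin{equation}\label{Sum}
b_{j+1}+c\sum_{i=1}^j\frac{b_i}{|\log b_i|}\le(1+C\eps)\beta,\qquad|a_{j+1}-1|\le C\beta .
\end{equation}
For $j=0$ these bounds follow directly from \eqref{Lin}.

Also by \eqref{Lin}, $b_{j+1}=(1+O(\eps))b_j$ and $|v^+_{j+1}|_2\le(\eta/e+\eps)b_j\le\eta b_{j+1}$. Thus $j+1$ is good unless $|v_{j+1}^-|_2>\eta b_{j+1}$.

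\medskip
\emph{Step 4: Choice of $\xi$.}
We use the retraction argument of Wa\.zewski \cite{Wa}. Let $\xi_j=v_j^-/b_j$, so that $\xi_0=\xi$. As long as $0,\dots,j$ are good, $\xi_{j+1}=T^1\xi_j+O(\eps)$. On $X^-$, the map $T^1$ is symmetric with eigenvalues in $\{e,e^2,e^3\}$.

Interpolate the $\xi_j$ linearly to obtain a path $\xi_t$. Since $\eps\ll\eta^2$, the norm $|\xi_t|_2$ is strictly increasing wherever it is at least $\eta/2$, up to the first index that is not good.

Suppose that every $\xi$ leads to such an index. Then the path crosses the sphere $\{|\cdot|_2=\eta\}$ exactly once before that index, and the crossing point depends continuously on $\xi$. This defines a retraction of the ball $\{|\xi|_2\le\eta\}$ onto its boundary, which is impossible. Hence there is $\xi$ for which all indices are good.

\medskip
\emph{Step 5: The rate.}
For this $\xi$, \eqref{Sum} gives $b_j\to0$ and $\sum b_j^{5/3}<\infty$. Integrating the equation for $a$ shows that $a(t)$ has a limit $a_\infty\ge\frac12$. Thus $v(t)\to a_\infty p_*$.

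Since $\dot b$ is bounded,
\[
\dot b(t)=-\int_t^\infty e^{-8(s-t)}\Phi(s)\,ds .
\]
By \eqref{Force} and $b_{j+1}=(1+O(\eps))b_j$, we get $|\dot b|\le Cb/|\log b|$. Hence $|\log b(t)|^2\le Ct$ for large $t$. Finally,
\[
|v(t)-a_\infty p_*|_2\ge|q|_2\,b(t)\ge ce^{-C\sqrt t},
\]
which proves the theorem.
\end{proof}

\appendix
\section{Sign changes of a polynomial}
The following lemma takes the place of the analysis of the planar problem with data at infinity in \cite{SY1,LY}.

\begin{lem}\label{Sign}
Let $I=[-s_0,s_0]$, and let $P$ be a polynomial of degree at most $2k-1$. Suppose that on $I$
\[
A(s)\simeq\int_I(s-x)_+^{-1/2}g_1(x)\,dx,\qquad B(s)\simeq\int_I(x-s)_+^{-1/2}g_2(x)\,dx
\]
for bounded functions $g_1,g_2\ge0$, and that
\[
\int_I(A+B-|P|)^2+\int_I(AP_-+BP_+)\le\eps^2 .
\]
Then there is $r\in I$ such that
\[
\big\||P|-\sgn(s-r)P\big\|_{L^2(I)}\le C\eps .
\]
Here $C$ depends only on $k$ and on the constants implicit in $\simeq$. If $P(-s_0)<0<P(s_0)$, then $r$ can be chosen to be a zero of $P$.
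\end{lem}

\begin{proof}
We may assume $P\ne0$. Let $J_1,J_2,\dots$ be the components of $I\setminus\{P=0\}$, listed from left to right. There are at most $2k$ of them. Put $N_i=\|P\|_{L^2(J_i)}$. By equivalence of norms on polynomials,
\[
\sup_{J_i}|P|\simeq|J_i|^{-1/2}N_i,\qquad\int_{J_i}|P|\simeq|J_i|^{1/2}N_i .
\]
Call a pair $i<j$ \emph{reversed} if $P>0$ on $J_i$ and $P<0$ on $J_j$. Let $D$ be the diameter of $J_i\cup J_j$.

\medskip
\emph{Step 1: An estimate for reversed pairs.}
For $s\in J_j$ and $x<\sup J_i$, we have $s-x\le\frac D{|J_i|}\big(|J_i|+\operatorname{dist}(x,J_i)\big)$. Hence
\[
\int_{J_i}(s'-x)_+^{-1/2}ds'\le\frac{C|J_i|}{(|J_i|+\operatorname{dist}(x,J_i))^{1/2}}\le C(|J_i|D)^{1/2}(s-x)^{-1/2}.
\]
Integrating against $g_1$ gives
\begin{equation}\label{Harnack}
A\ge c\,(|J_i|D)^{-1/2}\int_{J_i}A\qquad\text{on }J_j .
\end{equation}

Suppose that $(i,j)$ is reversed and $N_i\ge4\eps$. By the hypothesis,
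\[
\int_{J_i}AP=\int_{J_i}(A+B)P-\int_{J_i}BP_+\ge N_i^2-\eps N_i-\eps^2\ge\tfrac12N_i^2 .
\]
Thus $\int_{J_i}A\ge c|J_i|^{1/2}N_i$, and \eqref{Harnack} gives $A\ge cD^{-1/2}N_i$ on $J_j$. Consequently,
\begin{equation}\label{Pair}
\eps^2\ge\int_{J_j}AP_-\ge c\,N_iN_j\,(|J_j|/D)^{1/2}.
\end{equation}
Symmetrically, if $N_j\ge4\eps$, the same argument with $B$ gives
\begin{equation}\label{Pair2}
\eps^2\ge c\,N_iN_j\,(|J_i|/D)^{1/2}.
\end{equation}

\medskip
\emph{Step 2: Every reversed pair has $\min\{N_i,N_j\}\le C_1\eps$.}
Let $J_l$ be the longest of $J_i,\dots,J_j$. Then $|J_l|\ge D/2k$, and equivalence of norms gives $N_l\ge c\max\{N_i,N_j\}$.

If $P<0$ on $J_l$, then $(i,l)$ is reversed. Either $N_i<4\eps$, or \eqref{Pair} gives $N_i^2\le CN_iN_l\le C\eps^2$. If $P>0$ on $J_l$, then $(l,j)$ is reversed, and \eqref{Pair2} gives $N_j\le C\eps$ in the same way.

\medskip
\emph{Step 3: Choice of $r$.}
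Call $J_i$ \emph{large} if $N_i>C_1\eps$. By Step 2, every large interval on which $P<0$ lies to the left of every large interval on which $P>0$.

If there is a large interval on which $P<0$, let $r$ be the right endpoint of the last one. Otherwise, let $r$ be the right endpoint of $J_1$ if $P<0$ on $J_1$, and $r=-s_0$ if not.

Then $|P|=\sgn(s-r)P$ on every large interval, which proves the estimate. If $P(-s_0)<0<P(s_0)$, this $r$ is a zero of $P$.
\end{proof}

\begin{thebibliography}{FKT}
\bibitem[AC]{AC} Athanasopoulos, I.; Caffarelli, L.A. Optimal regularity of lower dimensional obstacle problems. \emph{Zap. Nauchn. Sem. POMI} 310 (2004), 49--66.
\bibitem[ACS]{ACS} Athanasopoulos, I.; Caffarelli, L.A.; Salsa, S. The structure of the free boundary for lower dimensional obstacle problems. \emph{Amer. J. Math.} 130 (2008), 485--498.
\bibitem[CSV]{CSV} Colombo, M.; Spolaor, L.; Velichkov, B. Direct epiperimetric inequalities for the thin obstacle problem and applications. \emph{Comm. Pure Appl. Math.} 73 (2020), 384--420.
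\bibitem[DS]{DS} De Silva, D.; Savin, O. Boundary Harnack estimates in slit domains and applications to thin free boundary problems. \emph{Rev. Mat. Iberoam.} 32 (2016), 891--912.
\bibitem[FRS]{FRS} Figalli, A.; Ros-Oton, X.; Serra, J. Generic regularity of free boundaries for the obstacle problem. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 132 (2020), 181--292.
\bibitem[FSa]{FSa} Franceschini, F.; Savin, O. Solutions to the thin obstacle problem with non-2D frequency. arXiv:2504.16486.
\bibitem[FSe]{FSe} Franceschini, F.; Serra, J. Free boundary partial regularity in the thin obstacle problem. arXiv:2112.11104.
\bibitem[FKT]{FKT} Frank, R.L.; K\"onig, T.; Tang, H. Reverse conformally invariant Sobolev inequalities on the sphere. arXiv:2105.05141.
\bibitem[GP]{GP} Garofalo, N.; Petrosyan, A. Some new monotonicity formulas and the singular set in the lower dimensional obstacle problem. \emph{Invent. Math.} 177 (2009), 415--461.
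\bibitem[H]{H} Hang, F. On the higher order conformal covariant operators on the sphere. arXiv:math/0611894.
\bibitem[LY]{LY} Lyu, R.; Ye, Z. 2D thin obstacle problem with data at infinity. arXiv:2201.01465.
\bibitem[PSU]{PSU} Petrosyan, A.; Shahgholian, H.; Uraltseva, N. \emph{Regularity of free boundaries in obstacle-type problems.} Graduate Studies in Mathematics 136, American Mathematical Society, 2012.
\bibitem[SY1]{SY1} Savin, O.; Yu, H. Half-space solutions with 7/2 frequency in the thin obstacle problem. arXiv:2109.06399.
\bibitem[SY2]{SY2} Savin, O.; Yu, H. Contact points with integer frequencies in the thin obstacle problem. arXiv:2103.04013.
\bibitem[Sim]{Sim} Simon, L. Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. \emph{Ann. of Math.} 118 (1983), 525--571.
\bibitem[Wa]{Wa} Wa\.zewski, T. Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires. \emph{Ann. Soc. Polon. Math.} 20 (1947), 279--313.
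\end{thebibliography}
\end{document}
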